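# Periodic cyclic homology of complete symbols by two geometric series

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a short proof of the theorem of Benameur and Nistor that computes the periodic cyclic homology of complete symbols on a differentiable groupoid. A three-line lemma of linear algebra is applied twice, each time with a geometric series. No spectral sequence, convergence theorem or computation of cyclic homology is needed.

## 1. Introduction

Let $\mathcal G$ be a differentiable groupoid whose unit space $M$ is a $\sigma$-compact manifold with corners. Let $A$ be its Lie algebroid and $S=S^*(\mathcal G)$ the unit sphere bundle of $A^*$. Let
$$\mathcal A=\Psi^\infty(\mathcal G)/\Psi^{-\infty}(\mathcal G),\qquad \mathcal A_0=\Psi^0(\mathcal G)/\Psi^{-\infty}(\mathcal G)$$
be the algebras of complete symbols supported over compact subsets of $M$. Write $H_c^{[q]}=\bigoplus_j H_c^{q+2j}$, with complex coefficients. The main theorem of Benameur and Nistor is the following.

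**Theorem 1** ([BN, Theorem 1]).
$$HP_q(\mathcal A)\cong H_c^{[q]}(S\times S^1),\qquad HP_q(\mathcal A_0)\cong H_c^{[q]}(S).$$

**Known proofs.** The homology of symbols was computed by Wodzicki [W] and Brylinski–Getzler [BG] for closed manifolds, and by Melrose–Nistor [MN] for manifolds with boundary. The proof in [BN] starts from the symbol calculus and the Hochschild–Kostant–Rosenberg–Connes (HKR) theorem. It then:

1. builds a spectral sequence for the cyclic homology of a "topologically filtered algebra";
2. proves a convergence theorem for it, using $\lim^1$;
3. computes the cyclic homology of the associated graded algebra, with its periodicity operator;
4. finds a stable range and passes to the inverse limit.

I know of no other proof in this generality. The later papers [BN2, BN3, D] also use the spectral sequence of the order filtration. General comparison theorems are due to Goodwillie [G] for nilpotent ideals and to Block [Bl] for nonnegative filtrations. They do not cover $\mathcal A$, whose filtration is infinite in both directions and whose elements of negative order do not form an ideal.

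**What is new.** From the same two inputs, Section 3 proves Theorem 1 without any of steps 1–4. It splits off two acyclic summands of the periodic complex, and what remains is a de Rham complex. The argument treats $\mathcal A$ and $\mathcal A_0$ together and gives the isomorphism by a chain map. It also does not need the chain spaces to be complete for the order filtration.

Section 4 proves the version of HKR that we use, so no homological result about symbols is assumed. Section 5 is a supplement: the same method gives the Hochschild homology theorem of [BN] for order-complete chains.

The tools are classical. Lemma 2 is a form of the homological perturbation lemma (see [BL, Cr]), which Kassel [K] applied to cyclic homology. The use of the Euler vector field goes back to [W, BG].

## 2. Definitions and the classical input

**Symbols.** Put $X=A^*\smallsetminus 0=S\times(0,\infty)$, with radial coordinate $r$. The complete symbol map of [NWX] identifies $\mathcal A$ with the formal series $\sum_k a_kr^k$, where $k$ is bounded above and the $a_k\in C^\infty(S)$ are supported in one compact set. The usual composition formula, applied on the source fibres, gives the product the form
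$$a*a'=aa'+\mu_1(a,a')+\mu_2(a,a')+\cdots. \tag{1}$$
Here $\mu_j$ is a bidifferential operator on $X$ that lowers homogeneity by $j$. The proof of Theorem 1 uses nothing else about $\mathcal G$.

**Chains.** In [BN] the chain space $C_q$ is the inductive limit of the completed $(q+1)$-fold tensor powers of the spaces of symbols of bounded order and support. By the Schwartz kernel theorem, it consists of the formal sums of monomials
$$f(x_0,\dots,x_q)\,r_0^{k_0}\cdots r_q^{k_q},\qquad f\in C^\infty(S^{q+1}),$$
with exponents bounded above and coefficients supported in one compact set. For $\mathcal A_0$ all exponents are $\le 0$. The *order* of a monomial is $\sum k_i$, and the order of a series is the largest order occurring in it.

Exhaust $S$ by relatively compact open sets $U_1\subset U_2\subset\cdots$, and write $k^+=\max(k,0)$. A series has *level* $\le m$ if all its monomials satisfy
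$$\text{(a)}\quad f\in C_c^\infty(U_m^{q+1}),\qquad\qquad \text{(b)}\quad k_0^++\dots+k_q^+\le m.$$
Thus $C_q$ is the space of series of finite level.

*Remark on completions.* The convergence proofs in [BN] use completeness for the order filtration. Strictly speaking this requires a larger space, since $\sum_{j\ge0} f\,r_0^jr_1^{-2j}\notin C_1$ for $f\ne0$. Let $\widehat C_q$ consist of the series whose order is bounded above, which have finitely many monomials of each order, and which satisfy (a) for some $m$. We prove Theorem 1 for both $C$ and $\widehat C$. For $\widehat C$, simply erase condition (b) throughout.

**The periodic complex.** As $\mathcal A$ need not be unital, we allow an adjoined unit in slot $0$. Put $\widetilde C_q=C_q\oplus(1\otimes C_{q-1})$, with $C_{-1}=0$, and
$$b(a_0\otimes\dots\otimes a_q)=\sum_{i<q}(-1)^i a_0\otimes\dots\otimes a_i*a_{i+1}\otimes\dots\otimes a_q+(-1)^q a_q*a_0\otimes\dots\otimes a_{q-1},$$
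$$B(a_0\otimes\dots\otimes a_q)=\sum_{i=0}^q(-1)^{qi}\,1\otimes a_i\otimes\dots\otimes a_q\otimes a_0\otimes\dots\otimes a_{i-1},\qquad B(1\otimes c)=0.$$
Then $HP_*$ is the homology of the $\mathbb Z/2$-graded complex
$$\mathcal P=\prod_{q\ge0}\widetilde C_q,\qquad D=b+B.$$
This is the standard definition, and for unital algebras it agrees with Connes' [L, Chapters 2 and 5].

By (1) we have $b=b_0+b_+$, with $b_+=b_1+b_2+\cdots$. Here $b_0$ comes from the commutative product, and $b_j$ comes from $\mu_j$ and lowers order by $j$. The operator $B$ preserves order and level. No $b_j$ raises level, because $\mu_j$ is local and $(k+k'-j)^+\le k^++(k')^+$.

**Forms.** Let $\Omega_k$ be the space of forms
$$r^k\Big(\alpha+\frac{dr}{r}\wedge\beta\Big),\qquad \alpha,\beta\in\Omega_c^*(S).$$
Such a form has order $k$. It has level $\le m$ if $\alpha$ and $\beta$ have compact support in $U_m$. Let $\Omega$ be the space of series of such forms with order bounded above and finite level. For $\mathcal A_0$ allow only $k\le0$, with $\beta=0$ when $k=0$. By de Rham's theorem,
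$$H^*(\Omega_0,d)=H_c^*(S\times S^1)\ \text{ for }\mathcal A,\qquad H^*(\Omega_0,d)=H_c^*(S)\ \text{ for }\mathcal A_0. \tag{2}$$

The HKR map $\chi(a_0\otimes\dots\otimes a_q)=\frac1{q!}\,a_0\,da_1\cdots da_q$ satisfies
$$\chi b_0=0,\qquad \chi B=d\chi,\qquad \chi=0\ \text{ in degrees }q>\dim X.$$

**Lemma 1** (HKR). *On chains homogeneous of order $k$, the map $\chi:(C,b_0)\to(\Omega_k,0)$ is a quasi-isomorphism. If $k<0$, this remains true when both sides are restricted to level $\le m$. Both statements also hold for $\widetilde C$.*

This lemma concerns only the commutative product. It is proved in Section 4.

## 3. Proof of Theorem 1

Call a linear operator *tame* if it does not raise order and, on all series of sufficiently low order, does not raise level. Sums and composites of tame operators are tame. Moreover:
$$\text{if $T$ is tame and lowers order, then $1+T$ has the tame inverse }\textstyle\sum_{j\ge0}(-T)^j. \tag{3}$$
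Indeed, the order of $T^jc$ tends to $-\infty$, so its level eventually stops increasing.

**Lemma 2.** *Let $(V,D_0)$ be a complex with a graded decomposition $V=E\oplus W\oplus D_0W$, where $D_0$ is injective on $W$. Define*
$$p(e+w+D_0w')=e,\qquad h(e+w+D_0w')=w'.$$
*Let $D$ be another differential on $V$ such that $\Phi=1+(D-D_0)h$ is invertible. Then*
$$p\Phi^{-1}:(V,D)\longrightarrow(E,\;p\Phi^{-1}D)$$
*is a quasi-isomorphism of complexes.*

*Proof.* We have $\Phi(e+w+D_0w')=e+w+Dw'$. Hence $V=E\oplus W\oplus DW$, the map $D$ is injective on $W$, and $p\Phi^{-1}$ is the projection onto $E$ in this new decomposition. Its kernel $W\oplus DW$ is an acyclic subcomplex. ∎

**Proposition 3.** *The complex $(\mathcal P,D)$ is quasi-isomorphic to $(\Omega,\partial)$, for an odd differential $\partial$ such that $\partial-d$ is tame and lowers order.*

*Proof.* Work first in a fixed order $k$. By Lemma 1, $\chi$ has a linear section $\varepsilon$ with values in the $b_0$-cycles, and $\ker\chi$ is $b_0$-acyclic. So $\ker\chi=W\oplus b_0W$, where $W$ is any graded complement to the cycles in $\ker\chi$. For $k<0$, choose $\varepsilon$ and $W$ level by level, each choice extending the previous one.

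Applying these choices termwise to series gives
$$\mathcal P=\varepsilon\Omega\oplus W\oplus b_0W,$$
where $\varepsilon$ and the operator $h$ of Lemma 2 are tame in each degree. Identify $\varepsilon\Omega$ with $\Omega$, so that $p=\chi$, and take $D_0=b_0$. Then
$$\Phi=1+b_+h+Bh.$$
The operator $b_+h$ preserves the degree $q$, and $Bh$ raises it by two. By (3), the equation $\Phi u=c$ therefore has a unique solution, given by
$$u_q=(1+b_+h)^{-1}(c_q-Bh\,u_{q-2}),\qquad u_{-2}=u_{-1}=0. \tag{4}$$
Lemma 2 now gives a quasi-isomorphism onto $(\Omega,\partial)$, with $\partial=\chi\Phi^{-1}D\varepsilon$.

Since $\chi Bh=d\chi h=0$, we have $\chi\Phi=\chi+\chi b_+h$, that is,
$$\chi\Phi^{-1}=\chi-\chi b_+h\Phi^{-1}. \tag{5}$$
Together with $\chi D\varepsilon=d+\chi b_+\varepsilon$, this gives
$$\partial-d=\chi\, b_+\,(1-h\Phi^{-1}D)\,\varepsilon.$$
Only finitely many steps of (4) enter this formula, because $\chi$ vanishes in degrees above $\dim X$. So $\partial-d$ is tame. It lowers order because $b_+$ does. ∎

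**Proposition 4.** *Let $\partial$ be an odd differential on $\Omega$ such that $\partial-d$ is tame and lowers order. Then $(\Omega,\partial)$ is quasi-isomorphic to $(\Omega_0,d)$. If $\partial$ has degree $+1$, the quasi-isomorphism preserves degree.*

*Proof.* Let $\iota$ be contraction with $r\partial_r$. On $\Omega_k$ we have $d\iota+\iota d=k$. Hence for $k\ne0$,
$$\Omega_k=\iota\Omega_k\oplus d\iota\Omega_k,$$
and $\iota/k$ inverts $d:\iota\Omega_k\to d\iota\Omega_k$.

Apply Lemma 2 with $D_0=d$, $D=\partial$ and $E=\Omega_0$. Here $h=\iota/k$ in order $k\neq 0$, and $h=0$ in order $0$. The operator $\Phi=1+(\partial-d)h$ is invertible by (3). Both $\Phi^{-1}-1$ and $\partial-d$ lower order, so $p\Phi^{-1}\partial=d$ on $\Omega_0$. ∎

Propositions 3 and 4, together with (2), prove Theorem 1. ∎

*Remark.* Both propositions apply equally to the subcomplexes of order $\le0$, with the same $\Omega_0$. So every class in $HP_*$ has a representative of order $\le 0$. By (5) and the proof of Proposition 4, the isomorphism sends this representative to $\chi$ of its order-zero part. In particular, the isomorphism does not depend on $\varepsilon$ or $W$, and the inclusion $\mathcal A_0\subset\mathcal A$ induces pull-back along $S\times S^1\to S$.

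## 4. Proof of Lemma 1

The HKR theorem [HKR, C] is quoted without proof in [BN]. We include a proof that covers corners and levels.

### 4.1. Without condition (b)

This is Connes' Koszul argument, carried out on germs. Let $U=S$ or $U=U_m$, and let $F_q$ be the space of finite sums of monomials with coefficients in $C_c^\infty(U^{q+1})$. We may treat all orders at once, since $b_0$ and $\chi$ preserve order.

Let $b_0'$ be $b_0$ without its last, cyclic, term. The complex $(F,b_0')$ is acyclic. Indeed, a cycle $c$ supported in $K^{q+1}$, with $K\subset U$ compact, equals $b_0'(e\otimes c)$ for any $e\in C_c^\infty(U)$ equal to $1$ on $K$. This primitive also respects order and condition (b). The quotient $\widetilde C/C$ is the $b_0'$-complex up to shift and sign, so it suffices to prove the lemma for $C$.

Both $b_0$ and $\chi$ are linear over functions of $(x_0,r_0)$. By a partition of unity, we may pass to germs in the variable $x_0$ at a point $x\in U$. Let $R$ be the ring of germs of $F_0$ at $x$. Let $z_1,\dots,z_N$ consist of local coordinates at $x$ together with $1/r$. The germs of $q$-forms are the free module $R\otimes\Lambda^q\mathbb C^N$, both for $\mathcal A$ and for $\mathcal A_0$.

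Write the variables of $F_{q+1}$ as $(x_0,\dots,x_q,y)$, each with its radial coordinate. Let $Q_q$ be the space of germs of $F_{q+1}$ at $x_0=y=x$. By the acyclicity just proved, $(Q,b_0')$ is a resolution of $R$. Form the double complex $Q\otimes\Lambda\mathbb C^N$ with the Koszul differential of the functions
$$w_i=z_i(y)-z_i(x_0).$$
We compute its total homology in two ways.

- The $w_i$ act as zero on $R$. So the total homology is $R\otimes\Lambda\mathbb C^N$.
- By Hadamard's lemma, which holds at corners because coordinate boxes are convex, the $w_i$ form a regular sequence on each $Q_q$. The quotient is obtained by setting $y=x_0$, and this turns $b_0'$ into $b_0$. So the total homology is that of the germs of $(F,b_0)$.

Thus, on the homology of germs in degree $q$, $\chi$ is a map between free $R$-modules of the same finite rank. It is onto, because it sends the cycle
$$\langle f;g_1,\dots,g_q\rangle=\sum_\sigma\operatorname{sgn}(\sigma)\,f\otimes g_{\sigma(1)}\otimes\dots\otimes g_{\sigma(q)} \tag{6}$$
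to $f\,dg_1\cdots dg_q$. A surjective square matrix over a commutative ring is invertible, so $\chi$ is bijective.

This proves Lemma 1 for $\widehat C$, and also for $\mathcal A_0$, where (b) is vacuous.

### 4.2. With condition (b)

This step is needed only for the uncompleted chains of $\mathcal A$. Fix $U$ and $k<0$. We show that imposing (b) on chains of order $k$ does not change the homology.

Write the exponents in terms of integer labels $n_0,\dots,n_q$:
$$k_0=k+n_0-n_q,\qquad k_i=n_i-n_{i-1}\quad(1\le i\le q).$$
For $m\le\infty$, let $L^m$ be the complex of finite sums of terms $f[n_0,\dots,n_q]$, where $f\in C_c^\infty(U^{q+1})$ and the exponents satisfy (b). Its $i$-th face acts on $f$ as in $b_0$ and deletes $n_i$. Let $\tau$ add $1$ to all labels. The complex we want is the cokernel of the injective chain map $1-\tau$ on $L^m$.

By the five lemma, it suffices to show that $L^m\subset L^\infty$ is a quasi-isomorphism. We do this by showing that forgetting labels,
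$$L^m\to\big(C_c^\infty(U^{\bullet+1}),b_0\big),$$
is a quasi-isomorphism for every $m\le\infty$. This map is an isomorphism on the subcomplex where all labels equal a given integer. So it is enough to move any cycle $c$ into such a subcomplex by adding boundaries.

Suppose the labels of $c$ lie in $[a,a']$ with $a<a'$, and put $\bar n=\min(n,a'-1)$. Choose a cutoff $e$ for $c$ as in 4.1, and let $s_i$ insert $e$ after slot $i$. On the coefficients of $c$ and their faces, the $s_i$ satisfy the usual identities between degeneracies and faces. So the prism operator
$$H\big(f[n_0,\dots,n_q]\big)=\sum_{i=0}^q(-1)^i(s_if)[n_0,\dots,n_i,\bar n_i,\dots,\bar n_q]$$
satisfies $b_0Hc=\bar c-c$, where $\bar c$ has each label $n$ replaced by $\bar n$.

The chain $Hc$ satisfies (b), for three reasons:

- The new exponent $\bar n_i-n_i$ is $\le0$.
- We have $(\bar n_j-\bar n_{j-1})^+\le(n_j-n_{j-1})^+$.
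- The zeroth exponent changes only if $n_q=a'$, and it then becomes $k+n_0-(a'-1)\le k+1\le0$.

After $a'-a$ such steps, all labels equal $a$. ∎

## 5. Supplement: Hochschild homology

Let $n=\dim M$, and let $\mathcal O(M)$ be the ring of functions that are smooth except for poles of finite order along the boundary hypersurfaces. Put $\mathcal A_{\mathcal L}=\mathcal O(M)\mathcal A$.

For a manifold with corners $Y$, the space $\mathcal L(Y)\to Y$ of [BN] is obtained by replacing each chart $[0,1)^j\times\mathbb R^l$ by $J^j\times\mathbb R^l$. Here $J$ is $[0,1)$ with a circle attached at $0$.

In this section the coefficients of chains and forms may have poles. Hochschild homology means the homology of the order-complete complex $(\widehat C,b)$, with no uniform bound on the pole orders. Completeness is also what the convergence proof in [BN] uses. I make no claim here about uncompleted chains.

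**Theorem 2** ([BN, Theorem 2]). *If the anchor $\Gamma(A)\to\Gamma(TM)$ becomes an isomorphism after tensoring with $\mathcal O(M)$, then*
$$HH_q(\mathcal A_{\mathcal L})\cong H_c^{2n-q}(\mathcal L(S^*M)\times S^1).$$

*Proof.* **Reduction to forms.** Section 4.1 is unchanged when poles are allowed, since inverting boundary defining functions is exact. Repeat the proof of Proposition 3 for $(\widehat C,b)$, omitting $B$. It gives a quasi-isomorphism to $(\Omega,\partial)$, where $\partial$ has degree $-1$ and
$$\partial=\chi(1+b_+h)^{-1}b_+\varepsilon=\chi b_1\varepsilon+(\text{a tame operator lowering order by at least }2).$$

By hypothesis, canonical coordinates $x_i,\xi_i$ on $T^*M$ are Laurent functions on $X$ over a chart of $M$, and their differentials are a basis of the Laurent $1$-forms there. The symbol calculus [NWX] gives
$$\mu_1(f,g)-\mu_1(g,f)=-\sqrt{-1}\,\{f,g\}.$$

Since $\chi b_1b_0=-\chi b_0b_1=0$, we may compute $\chi b_1\varepsilon$ using any $b_0$-cycle that represents the given form. Use (6), with the $g_j$ chosen among the canonical coordinates and cut off away from the support of $f$. Expanding $b$ gives
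$$b\langle f;g_1,\dots,g_q\rangle=\sum_j(-1)^{j-1}\langle[f,g_j];\dots\widehat{g_j}\dots\rangle+\sum_{i<j}(-1)^{i+j}\langle f;[g_i,g_j],\dots\widehat{g_i}\dots\widehat{g_j}\dots\rangle.$$
The brackets $\{g_i,g_j\}$ are constant near the support of $f$. Hence $\chi b_1\varepsilon=-\sqrt{-1}\,\delta$, where
$$\delta(f\,dg_1\cdots dg_q)=\sum_j(-1)^{j-1}\{f,g_j\}\,dg_1\cdots\widehat{dg_j}\cdots dg_q.$$

Let $\omega$ be the symplectic form, and let $\iota_g$ be contraction with the vector field $\{\,\cdot\,,g\}$. Following Brylinski [Br], set
$$\star(f\,dg_1\cdots dg_q)=f\,\iota_{g_1}\cdots\iota_{g_q}\omega^n.$$
In canonical coordinates these vector fields are constant. So $\star$ is a bijection $\Omega_k^q\to\Omega^{2n-q}_{k+n-q}$, and moving $df\wedge$ past the contractions gives $d\star=\star\delta$.

Therefore $\sqrt{-1}\,\star\partial\star^{-1}$ is $d$ plus a tame operator that lowers order. Proposition 4 gives
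$$HH_q(\mathcal A_{\mathcal L})\cong H^{2n-q}(\Omega_0,d).$$

**Identification of the cohomology.** Here $\Omega_0$ is the complex of compactly supported Laurent forms on $S$, tensored with $\Lambda[dr/r]$. Also $S\cong S^*M$, because $A\cong TM$ over the interior of $M$, whose inclusion in $M$ is a homotopy equivalence. It remains to show that Laurent forms on $S$ compute $H_c^*(\mathcal L(S))$.

Let $S_j$ be the stratum of points of codimension exactly $j$, with local boundary coordinates $u_1,\dots,u_j$. Over $S_j$ the space $\mathcal L(S)$ is a bundle of $j$-tori, with angles $\theta_1,\dots,\theta_j$. Consider four complexes of fine sheaves on $S$:

1. Laurent forms;
2. logarithmic forms, generated by smooth forms and the $du_i/u_i$;
3. the sum over $j$ of the direct images of the forms on $S_j$, twisted by the orientations of the tori and raised in degree by $j$;
4. the direct image of the piecewise smooth forms on $\mathcal L(S)$.

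Inclusion is a chain map from the second to the first. The iterated residues, that is, the coefficients of $\frac{du_1}{u_1}\cdots\frac{du_j}{u_j}$ along each $S_j$, map the second to the third. Integration over the tori maps the fourth to the third.

At a point of $S_j$, the cohomology of each stalk has a basis indexed by the subsets $I\subset\{1,\dots,j\}$:

- For the first two, it is $\bigwedge_{i\in I}du_i/u_i$. To see this, integrate in one variable at a time; only the term $du/u$ has no Laurent primitive.
- For the third, it is the constant function on the convex local stratum where exactly the $u_i$ with $i\in I$ vanish.
- For the fourth, it is $\bigwedge_{i\in I}d\theta_i$.

The three maps match these bases up to nonzero constants. They are therefore quasi-isomorphisms of bounded complexes of fine sheaves, and remain so on compactly supported sections. By de Rham's theorem and the properness of $\mathcal L(S)\to S$, the fourth complex computes $H_c^*(\mathcal L(S))$. ∎
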